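\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title[Monge-Amp\`ere Equations without Local Solutions]
{Smooth Monge-Amp\`ere Equations\\ without Local Solutions in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we construct a smooth function $f(x,p)$ such that the Monge-Amp\`ere equation $\det D^2u=f(x,Du)$ has no smooth solution, convex or otherwise, near the origin of $\R^n$. The sign of $f$ depends only on $x$. It follows that the Monge-Amp\`ere equation is the only $k$-Hessian equation which can fail to be locally solvable. The same construction shows that the Gauss-Kronecker curvature of a hypersurface cannot always be prescribed locally as a smooth function of position and normal.
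\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local solvability of the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det D^2u=f(x,u,Du)
\end{equation}
near the origin of $\R^n$, where $f$ is smooth. Such equations describe graphs of prescribed Gauss-Kronecker curvature. For $n=2$ they are closely related to the Darboux equation of the isometric embedding problem. The equation degenerates where $f$ vanishes, and the basic question is whether it nevertheless always has a smooth local solution.

The known existence theorems restrict the way in which $f$ vanishes. They treat $f=K(x)\psi(x,u,Du)$ with $\psi$ smooth and positive. In the plane, Lin \cite{Lin85,Lin86} found sufficiently smooth solutions when $K\ge0$ and when $K$ changes sign cleanly. Han and Khuri \cite{HK} found $C^\infty$ solutions for a class of $K$ changing sign across two transverse curves. In higher dimensions, Hong and Zuily \cite{HZ} treated $K\ge0$, and Han \cite{Han} treated a class of $K$ changing sign across a hypersurface. For the other elementary symmetric functions $\sigma_k$ of the eigenvalues, no restriction is needed. By the work of Chen and Han \cite{CH} and of Tian, Wang and Xu \cite{TWX}, the equation
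\begin{equation}\label{kH}
\sigma_k(D^2u)=f(x,u,Du)
\end{equation}
has a smooth local solution for every smooth $f$ if $2\le k\le n-1$. The case $k=1$ is classical.

To our knowledge, all previous counterexamples are two-dimensional. Khuri \cite{Khuri} constructed smooth Monge-Amp\`ere equations in the plane, with lower order terms added to the Hessian, which have no local $C^3$ solution. See also the preprint of Nadirashvili and Yuan \cite{NY}. Recently OpenAI \cite{OAI} constructed a smooth metric with no smooth local isometric immersion into $\R^3$, and Luo and Wang \cite{LW} excluded $C^2$ immersions as well. We show that (\ref{MA}) fails to be locally solvable in every dimension.

\begin{thrm}\label{Main}
Let $n\ge2$ and $\varepsilon>0$. There exist $K\in C_c^\infty(\R^n)$ and a continuous function $\psi$ on $\R^n\times\R^n$ with $|\psi-1|\le\varepsilon$, such that $f(x,p)=K(x)\psi(x,p)$ is smooth and the equation
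$$\det D^2u=f(x,Du)$$
has no $C^{n+15}$ solution in any neighborhood of the origin.
\end{thrm}

No assumption is made on the rank or the signature of $D^2u$. The function $f$ vanishes to infinite order at $x=0$, so there is no obstruction in formal power series. Together with the results quoted above, Theorem \ref{Main} settles the local solvability question for the whole family (\ref{kH}).

\begin{cor}
Let $n\ge2$ and $1\le k\le n$. Equation (\ref{kH}) has a smooth solution near the origin for every smooth $f$ if and only if $k<n$.
\end{cor}

There is also a geometric version, in which the tangent plane is free.

\begin{thrm}\label{Geom}
For every $n\ge2$ there is a smooth function $\mathcal K$ on $\R^{n+1}\times S^n$ such that no $C^{n+15}$ hypersurface through the origin, with unit normal $\nu$, has Gauss-Kronecker curvature $\mathcal K(X,\nu(X))$ at all of its points $X$.
\end{thrm}

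Our proof uses the dependence of $f$ on $Du$. For $n\ge3$ it does not decide the case where $f$ depends on $x$ alone, or where the positive factor $\psi$ is itself smooth.

The constructions in \cite{OAI,LW} rest on the fact that, in the plane, the equation is elliptic wherever $K>0$. Every solution is smooth there, and this regularity is carried into the hyperbolic region. For $n\ge3$ no sign of $K$ forces ellipticity. A solution may have indefinite Hessian throughout, and then the linearized equation is nowhere elliptic. Our main task is to find a source of regularity which works for every signature.

This is done in three steps. After a partial Legendre transform, one variable $t$ is distinguished, and we let $K$ alternate in sign on many thin layers $t\approx t_i$. First, an algebraic argument shows that every tangential frequency is elliptic in one of any $n$ consecutive layers. This requires a nondegeneracy condition, which a preliminary perturbation forces on every solution. Second, the factor $\psi$ makes the linearized equation conjugate to an almost self-adjoint one by a steep Gaussian. The lateral boundary values then become negligible, and every group of layers improves the regularity of the solution. Third, a small pulse in the middle layer excites a wave which is incompatible with these estimates.

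Several ideas come from earlier work. Surrounding a region by obstructions, so that the Hessian must degenerate along its boundary, is due to \cite{NY} and is also used in \cite{OAI,LW}. Testing against highly oscillatory functions appears in \cite{Khuri}, and the plan of proving a priori regularity and then contradicting it by a pulse is that of \cite{OAI}. The partial Legendre transform is used for the Darboux equation in \cite{LW}. Our linear estimate is a positive commutator estimate in the manner of Mourre \cite{Mourre}, and the nonlinear terms are treated by a simple form of Bony's paralinearization \cite{Bony}.

Section \ref{S-Layers} contains the algebraic argument, and Section \ref{S-Linear} the linear estimates. In Section \ref{S-Tube} we prove nonexistence in a thin tube, for an equation adapted to the $2$-jet of the solution. In Section \ref{S-Slab} we build one equation which is adapted to all solutions in a bounded set. Theorems \ref{Main} and \ref{Geom} are deduced in Section \ref{S-Proof} from a result on cubes. Throughout the paper,
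$$d=n-1,\qquad \ell=n+15,$$
and $a\in C_c^\infty(-1,1)$ is fixed, with $0\le a\le1$ and $a=1$ on $[-\frac12,\frac12]$.

\section{Alternating Layers}\label{S-Layers}

Let $\Sym$ be the space of real symmetric $d\times d$ matrices, and write $\cof H=(\det H)H^{-1}$. Consider a pencil $H(t)=H+tS$ in $\Sym$ which is invertible on an interval $I$. We call it \emph{simple} if $H(t)^{-1}S$ has $d$ distinct complex eigenvalues. This may be tested at any $t$ where $H(t)$ is invertible, because a change of $t$ moves the eigenvalues by a M\"obius transformation.

In Sections \ref{S-Layers}--\ref{S-Tube} we fix a simple pencil on an open interval $I$, points $t_{-m}<\dots<t_m$ in $I$, and a sign $\sigma=\pm1$. Set
$$\sigma_i=(-1)^i\sigma,\qquad q_i(\eta)=\sigma_i\,\eta\cdot\cof H(t_i)\,\eta .$$

\begin{lemma}\label{L-Alg}
Let $\eta\in\R^d\setminus\{0\}$.

{\rm(a)} Among any $d+1$ consecutive indices there is one with $q_i(\eta)>0$.

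{\rm(b)} The vectors $\nabla q_i(\eta)$, for those $i$ with $q_i(\eta)=0$, are linearly independent.
\end{lemma}

\begin{proof}
We may assume $0\in I$. Put $T=H^{-1}S$ and $\xi=H^{-1}\eta$. Let $E$ be the span of the vectors $T^j\xi$, $j\ge0$, and let $k=\dim E$. By Cramer's rule,
$$X(t)=\det\big((1+tT)|_E\big)\,(1+tT)^{-1}\xi$$
is a polynomial of degree at most $k-1$ with values in $E$. The Taylor coefficients of $(1+tT)^{-1}\xi$ span $E$, so the $k$ coefficients of $X$ form a basis of $E$. Hence the values of $X$ at any $k$ distinct points are linearly independent.

The polynomial $\eta\cdot X(t)$ is not zero. Otherwise $T^i\xi\cdot HT^j\xi=\eta\cdot T^{i+j}\xi=0$ for all $i,j$, and the bilinear form $H$ vanishes on $E\otimes\mathbb C$. This space contains an eigenvector of $T$. But $T$ is symmetric for the form $H$ and has distinct eigenvalues. Its eigenvectors therefore form an $H$-orthogonal basis of $\mathbb C^d$, and none of them is null.

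Since $H(t)^{-1}\eta=(1+tT)^{-1}\xi$, we have $\cof H(t)\,\eta=\gamma(t)X(t)$, where the scalar $\gamma$ does not vanish on $I$. Thus at most $k-1$ of the $q_i(\eta)$ vanish, and (b) follows. If (a) failed, the values of $\eta\cdot X$ at $d+1$ points would alternate weakly in sign. Their $d$-th divided difference is zero, so all these values would vanish. This is impossible.
\end{proof}

\section{A Priori Estimates for the Linear Equation}\label{S-Linear}

From now on $r$ runs through a sequence tending to $0$, and statements are made for small $r$. A quantity is \emph{moderate} if it is bounded by a fixed power of $1/r$. The frequency parameters $\Lambda$ and $\mu$ are always moderate. We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on these powers but not on $r,\Lambda,\mu$. A term $O(r^\infty)$ stands for $r^A$, where $A$ may be taken arbitrarily large at the expense of the constants.

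Fix $L\ge6$ and $c\in(0,1)$. The $i$-th \emph{layer} is the set $|t-t_i|\le r^2$. Put
$$\kappa_i(t)=\varepsilon_i\,a\big((t-t_i)/r^2\big),\qquad\kappa=\sum_i\kappa_i,$$
where $\varepsilon_i=r^L$ for $i\ne0$ and $0<\varepsilon_0\le1$. On functions of $(t,z)\in I\times\R^d$, consider
\begin{equation}\label{P}
P=-\partial_t^2+\sum_i\kappa_i(t)\big(q_i^r(D_z)+R_i\big),\qquad R_i=\sum_{|\alpha|\le2}b_{i\alpha}(t,z)\partial_z^\alpha .
\end{equation}
Here $q_i^r(D_z)$ is the Fourier multiplier given by a real quadratic form $q_i^r$, and $q_i^r\to q_i$ as $r\to0$. The $b_{i\alpha}$ are real, continuous and supported in $|z|<2$, and on the $i$-th layer
\begin{equation}\label{b}
\|b_{i\alpha}(t)\|_{C^{\ell-2}}\lesssim r^c\quad(|\alpha|=1,2),\qquad\|b_{i0}(t)\|_{C^{\ell-2}}\lesssim r^{-1}.
\end{equation}

We always assume $\Lambda\ge r^{-L}$. For $\pi\in C_c^\infty(\R^d)$ set $\pi_\Lambda=\pi(D_z/\Lambda)$, and write $\pi\prec\tilde\pi$ if $\tilde\pi=1$ near the support of $\pi$. Fix $\Pi\in C_c^\infty(\R^d\setminus\{0\})$ with $\Pi=1$ for $\frac18\le|\eta|\le8$. Unmarked norms and inner products are those of $L^2$, and $\jz=1+|z|$. The energy norm is
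$$\en{Y}^2=\|Y_t\|^2+\|Y\|^2+\Lambda^2\|\kappa^{1/2}Y\|^2 .$$

Let $J_j=[t_{-j}-r^2,t_j+r^2]$. Suppose that $W\in C^2(J_j\times\R^d)$ is supported in $|z|<1$, and that $W_t$, $W_{tt}$ and $\partial_z^\alpha W$, $|\alpha|\le2$, are moderate. For a function $h$ on $J_j\times\R^d$, put
$$\mathcal E(h)=\|\Pi_\Lambda h\|+\Lambda^{3-\ell}\|W\|_{L^2_tH^2_z}+O(r^\infty).$$
The goal of this section is the following estimate. It requires no boundary condition in $t$.

\begin{thrm}\label{T-Lin}
{\rm(a)} If $d+2\le j\le m$ and $\pi$ is supported in $\frac14<|\eta|<4$, then
$$\sup_{t\in J_{j-d-1}}\|\pi_\Lambda W(t)\|\lesssim\Lambda^2\mathcal E(PW).$$

{\rm(b)} Let $j=1$, and let $e$ be a unit vector with $q_0(e)<0<q_{\pm1}(e)$. Suppose $PW=g+h$, where $g$ is moderate and supported in $\{|t-t_0|\le r^2,\ |z|<1\}$. Set
$$\mathcal X=\|g\|+\Lambda\|(e\cdot z)g\|+\Lambda^2\mathcal E(h).$$
Then there are a fixed $\pi$, equal to $1$ near $e$, and a cutoff $\omega\in C_c^\infty(t_{-1},t_1)$, such that $Y=\omega\pi_\Lambda W$ satisfies
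$$\en Y\lesssim\mathcal X,\qquad|\langle PY-\pi_\Lambda g,Z\rangle|\lesssim\Lambda^{-1}\mathcal X\,\en Z\quad\text{for all }Z.$$
\end{thrm}

We need two lemmas. The first is an estimate under Dirichlet conditions.

\begin{lemma}\label{L-Mourre}
Let $\eta_0\ne0$ and $i_-<i_+$. There are a ball $O$ centered at $\eta_0$ and a vector $\nu_0$ with the following property. Let $Y$ be $C^2$ in $t$ with values in the Schwartz space, vanish at $t=t_{i_\pm}$, and have $z$-frequencies in $\Lambda O$. If $PY=g_1+\kappa g_2$ on $(t_{i_-},t_{i_+})$, then on this interval
$$\en Y\lesssim\|g_1\|+\Lambda\|(\eta_0\cdot z)g_1\|+\Lambda\|(\nu_0\cdot z)g_1\|+\|\kappa^{1/2}\jz g_2\|.$$
If $q_i(\eta_0)\ne0$ for $i_-\le i\le i_+$, one can take $\nu_0=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-Alg}(b), choose $\nu_0$ with $\nu_0\cdot\nabla q_i(\eta_0)=1$ whenever $q_i(\eta_0)=0$ and $i_-\le i\le i_+$. Let $\delta\le1$ be the radius of $O$, and let $\mathcal Y$ be the right side of the asserted inequality. Set
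$$T=\|Y_t\|^2,\qquad E_i=\Lambda^2\|\kappa_i^{1/2}Y\|^2,\qquad\mathcal R=\mathcal Y\en Y+(\delta+o(1))\en Y^2.$$
The constants below do not depend on $\delta$. By (\ref{b}), $\|R_iY(t)\|\lesssim r^c\Lambda^2\|Y(t)\|$. So the real part of $\langle PY,Y\rangle$ gives
\begin{equation}\label{m1}
T+\sum_iq_i(\eta_0)E_i=O(\mathcal R).
\end{equation}

Next take the imaginary part of $\langle PY,\Lambda(\nu\cdot z)Y\rangle$, with $\nu=\eta_0$ or $\nu=\nu_0$. The term $-\partial_t^2$ contributes nothing. For fixed $t$,
$$2\operatorname{Im}\langle q_i^r(D_z)Y,(\nu\cdot z)Y\rangle=\langle(\nu\cdot\nabla q_i^r)(D_z)Y,Y\rangle .$$
Since the $b_{i\alpha}$ are real, one integration by parts in the second order terms gives $|\operatorname{Im}\langle R_iY,(\nu\cdot z)Y\rangle|\lesssim r^c\Lambda\|Y(t)\|^2$. Therefore
\begin{equation}\label{m2}
\sum_i\nu\cdot\nabla q_i(\eta_0)\,E_i=O(\mathcal R).
\end{equation}
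For $\nu=\eta_0$ the left side is $2\sum q_i(\eta_0)E_i$, so (\ref{m1}) yields $T\lesssim\mathcal R$. Also $\|Y\|^2\lesssim T$ by the Poincar\'e inequality.

Now pair $PY$ with $\omega_iY$, where $\omega_i(t)$ is a fixed function equal to $1$ near $t_i$ and to $0$ near the other $t_j$. This gives $q_i(\eta_0)E_i=O(T+\mathcal R)$. Hence $E_i\lesssim\mathcal R$ whenever $q_i(\eta_0)\ne0$. The sum of the remaining $E_i$ is then $O(\mathcal R)$, by (\ref{m2}) with $\nu=\nu_0$. Thus $\en Y^2\lesssim\mathcal R$, and it remains to take $\delta$ small.
\end{proof}

\begin{lemma}\label{L-Comm}
Let $\pi\prec\tilde\pi$, $k\ge1$, $b\in C_c^k(B_2)$ and $X\in L^2(\R^d)$. Then
\begin{equation}\label{c1}
\|\jz[b,\pi_\Lambda]X\|\lesssim\Lambda^{-1}\|b\|_{C^1}\|\tilde\pi_\Lambda X\|+\Lambda^{-k}\|b\|_{C^k}\|X\|.
\end{equation}
If $X$ is moderate and supported in $B_1$, then
\begin{equation}\label{c2}
\|\jz\pi_\Lambda X\|\lesssim\|\tilde\pi_\Lambda X\|+O(r^\infty).
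\end{equation}
\end{lemma}

\begin{proof}
The commutator has kernel $\Lambda^d\check\pi(\Lambda(z-z'))(b(z)-b(z'))$, and $\jz\lesssim1+|z-z'|$ on its support. Young's inequality bounds its action on $\tilde\pi_\Lambda X$ by the first term of (\ref{c1}). On $X'=X-\tilde\pi_\Lambda X$ the commutator equals $-\pi_\Lambda(bX')$. Only frequencies of $b$ of size $\gtrsim\Lambda$ contribute, and this part of $b$ is $O(\Lambda^{-k}\|b\|_{C^k})$ uniformly. The weight is handled by the identity
$$z\pi_\Lambda=\pi_\Lambda z+\sqrt{-1}\,\Lambda^{-1}(\nabla\pi)_\Lambda .$$
This proves (\ref{c1}). The same identity, with (\ref{c1}) for a smooth $b$ equal to $z$ on $B_1$, gives (\ref{c2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Lin}]
In case (a), put $g=0$ and $h=PW$, and take $\eta_0$ in the support of $\pi$. By Lemma \ref{L-Alg}(a), there are $i_-\in[-j,-j+d]$ and $i_+\in[j-d,j]$ with $q_{i_\pm}(\eta_0)>0$. In case (b), take $\eta_0=e$ and $i_\pm=\pm1$. In both cases $i_\pm\ne0$. Take $O$ as in Lemma \ref{L-Mourre}, and so small that $\Pi=1$ and $q_{i_\pm}>0$ on its closure. By a partition of unity we may assume $\pi\in C_c^\infty(O)$. For $\pi\prec\tilde\pi\in C_c^\infty(O)$, (\ref{b}) and (\ref{c1}) give
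\begin{equation}\label{c3}
\|\jz[R_i,\pi_\Lambda]W(t)\|\lesssim r^c\Lambda\|\tilde\pi_\Lambda W(t)\|+\Lambda^{3-\ell}\|W(t)\|_{H^2}.
\end{equation}

We first work in the layer $i=i_\pm$. Let $\chi\prec\tilde\chi$ be fixed cutoff functions of $(t-t_i)/r^2$, supported in $|t-t_i|<r^2/2$. There $\kappa=r^L$, and
$$P\pi_\Lambda W=\pi_\Lambda h+r^L[R_i,\pi_\Lambda]W.$$
Put $\mathcal N(\chi,\pi)=\|\chi\pi_\Lambda W_t\|+r^{L/2}\Lambda\|\chi\pi_\Lambda W\|$. Pair the equation with $\chi^2\pi_\Lambda W$ and use $q_i>0$. Since $|\chi'|\lesssim r^{-2}$ and $r^{L/2}\Lambda\ge r^{-3}$, the Cauchy inequality and (\ref{c3}) yield
$$\mathcal N(\chi,\pi)\lesssim r\,\mathcal N(\tilde\chi,\tilde\pi)+\mathcal E(h).$$
Each $\mathcal N$ is moderate. Iterating along a long finite chain of cutoffs, we get
\begin{equation}\label{ell}
\mathcal N(\chi,\pi)\lesssim\mathcal E(h).
\end{equation}

Choose $\omega\in C_c^\infty(t_{i_-},t_{i_+})$ equal to $1$ on $[t_{i_-}+r^2/4,\,t_{i_+}-r^2/4]$, with $|\omega^{(k)}|\lesssim r^{-2k}$. Then $Y=\omega\pi_\Lambda W$ satisfies
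\begin{equation}\label{PY}
PY=\pi_\Lambda g+h_1+\sum_i\kappa_i\,\omega[R_i,\pi_\Lambda]W,
\end{equation}
where $h_1=\omega\pi_\Lambda h-2\omega'\pi_\Lambda W_t-\omega''\pi_\Lambda W$. By (\ref{c2}) and (\ref{ell}), $\|\jz h_1\|\lesssim\Lambda\mathcal E(h)$. In case (b) we have $\nu_0=0$ and $\Lambda\|(e\cdot z)\pi_\Lambda g\|\lesssim\Lambda\|(e\cdot z)g\|+\|g\|$. So in both cases Lemma \ref{L-Mourre} and (\ref{c3}) give
$$\en{\omega\pi_\Lambda W}\lesssim r^c\en{\omega\tilde\pi_\Lambda W}+\mathcal X,$$
where $\mathcal X=\Lambda^2\mathcal E(h)$ in case (a). A second iteration shows that $\en{\omega\pi_\Lambda W}\lesssim\mathcal X$ for every $\pi\in C_c^\infty(O)$. Since $\sup_t\|Y(t)\|\lesssim\en Y$, this proves (a) and the first estimate in (b). The second follows from (\ref{PY}), (\ref{c3}) and $\|\kappa^{1/2}Z\|\le\Lambda^{-1}\en Z$.
\end{proof}

\section{Nonexistence in a Tube}\label{S-Tube}

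We now turn to a nonlinear model equation. In this section $\nabla$ and $D^2$ act in $z$. Given an integer $N\ge2$, set
\begin{equation}\label{const}
\begin{gathered}
s_*=N+\ell,\qquad L=3s_*,\qquad m=(d+1)s_*+1,\\
\lambda=r^{-2^{s_*}(L+2)},\qquad\varepsilon_0=r^{-3}\lambda^{-2},\qquad\Gamma=(\log r)^2.
\end{gathered}
\end{equation}
For a unit vector $e$, define the \emph{pulse}
$$G_e(z)=\lambda^{-s_*}a(\lambda e\cdot z)\,a(\lambda|z|^2).$$
It satisfies $\|G_e\|_{C^k}\lesssim\lambda^{k-s_*}$. Given $\vartheta_i\in\R^d$ and invertible $H_i\in\Sym$, which may depend on $r$, put
\begin{gather*}
F_i(z,\xi)=1-2\Gamma\,H_i^{-1}z\cdot(\xi-\vartheta_i-H_iz)+\delta_{i0}G_e(z),\\
\mathcal F(V)=\sum_i\sigma_i\kappa_i(t)F_i(z,\nabla V)\det D^2V .
\end{gather*}

\begin{thrm}\label{T-Tube}
Suppose that $q_0(e)<0<q_{\pm1}(e)$ and that $H_i\to H(t_i)$ as $r\to0$. Then there is no sequence of real functions $V=V_r\in C^\ell(I\times B_2)$ such that
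\begin{gather}
V_{tt}+\mathcal F(V)=0,\label{V1}\\
|V|+|V_t|+|\nabla V|\lesssim r^{-2},\qquad\|D^2V(t)\|_{C^{\ell-2}}\lesssim1,\label{V2}\\
\|\nabla V(t)-\vartheta_i-H_iz\|_{C^{\ell-1}(B_2)}\lesssim r^{2c}\quad\text{for }|t-t_i|\le r^2.\label{V3}
\end{gather}
\end{thrm}

For the rest of the section, assume that such a sequence exists. Let $\varphi=\Gamma|z|^2/2$, and define
$$PW=-W_{tt}-e^{-\varphi}\mathcal F'(V)(e^\varphi W).$$
In the $i$-th layer, $e^{-\varphi}\mathcal F'(V)(e^\varphi W)$ is $\sigma_i\kappa_i$ times
$$F_i\cof(D^2V):D^2W+2\Gamma\big(F_i\cof(D^2V)-(\det D^2V)H_i^{-1}\big)z\cdot\nabla W+O(\Gamma^2)W.$$
By (\ref{V3}), $F_i(z,\nabla V)=1+O(\Gamma r^{2c})$ and $D^2V=H_i+O(r^{2c})$ in $C^{\ell-2}$. So the coefficient of $\nabla W$ is $O(\Gamma^2r^{2c})$. The functions $F_i$ were chosen to produce this cancellation. After cutting off the variable coefficients outside $B_1$, we find that $P$ has the form (\ref{P})--(\ref{b}), with $q_i^r(\eta)=\sigma_i\eta\cdot(\cof H_i)\eta$.

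Let $S_\mu$ be convolution in $z$ with $\mu^dS_1(\mu z)$, where $S_1\in C_c^\infty(B_1)$ is real, has integral $1$, and has vanishing moments of orders $1,\dots,2s_*+2$. For $\mu\ge r^{-L}$ set
$$U=e^{-\varphi}V,\qquad W_\mu=U-S_\mu U,\qquad w_\mu=e^\varphi W_\mu,\qquad V_\mu=V-w_\mu=e^\varphi S_\mu U.$$
The weight $e^\varphi$ changes by a bounded factor over distances $1/\mu$. Hence (\ref{V2}) gives, on $B_1$,
\begin{equation}\label{apr}
\|W_\mu(t)\|_{C^2}+\|w_\mu(t)\|_{C^2}\lesssim\mu^{3-\ell},\qquad|\partial_z^\alpha V_\mu|\lesssim r^{-2}\mu^{|\alpha|}\quad\text{for all }\alpha .
\end{equation}

\begin{lemma}\label{L-Para}
Let $\mu=r\Lambda\ge r^{-L}$, $0\le s\le s_*$ and $0<\rho\le1$. Suppose that
\begin{equation}\label{Hs}
\|W_\mu(t)\|_{C^2(B_\rho)}\lesssim\mu^{-s}\quad\text{for }t\in J_j .
\end{equation}
Let $\chi\in C_c^\infty(B_\rho)$ equal $1$ on $B_{\rho/2}$. Then $W=\chi W_\mu$ satisfies $PW=g+h$ on $J_j$, where
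$$g=\sigma_0\kappa_0\,e^{-\varphi}G_e\det D^2V_\mu,\qquad\|\Pi_\Lambda g\|\lesssim\Lambda^{-s_*},\qquad\mathcal E(h)\lesssim\Lambda^{5-\ell-s}.$$
\end{lemma}

\begin{proof}
Taylor's formula gives $\mathcal F(V_\mu)=\mathcal F(V)-\mathcal F'(V)w_\mu+\mathcal Q$, with $|\mathcal Q|\lesssim\Gamma(|\nabla w_\mu|+|D^2w_\mu|)^2$. By (\ref{V1}),
$$PW=\chi S_\mu U_{tt}+\chi e^{-\varphi}\mathcal F(V_\mu)-\chi e^{-\varphi}\mathcal Q+[P,\chi]W_\mu .$$
The last term is supported in $|z|\ge\rho/2$. There $e^{-\varphi}=O(r^\infty)$, so this term is $O(r^\infty)$. By (\ref{apr}) and (\ref{Hs}),
$$|\chi e^{-\varphi}\mathcal Q|\lesssim\Gamma^3\mu^{-s}\mu^{3-\ell}\lesssim\Lambda^{5-\ell-s},$$
where we used $r^{-s-\ell}\le r^{-L}\le\Lambda$. The term $\Lambda^{3-\ell}\|W\|_{L^2_tH^2_z}$ in $\mathcal E(h)$ obeys the same bound.

Call a compactly supported function \emph{slow} if its $z$-derivatives of each order $k$ are $O(r^{-C}\mu^k)$, with $C$ independent of $k$. The part of a slow function at frequencies $\gtrsim\Lambda=\mu/r$ is $O(r^\infty)$. By (\ref{V1}) and (\ref{apr}), both $\chi S_\mu U_{tt}$ and $\chi e^{-\varphi}\mathcal F(V_\mu)-g$ are slow. This proves the bound for $\mathcal E(h)$.

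Finally, $g$ is the product of $G_e$ and a bounded slow function. Up to $O(r^\infty)$, only frequencies of $G_e$ of size $\gtrsim\Lambda$ contribute to $\Pi_\Lambda g$. Since $\|G_e\|_{C^{s_*}}\lesssim1$, the bound for $\Pi_\Lambda g$ follows.
\end{proof}

\begin{lemma}\label{L-Boot}
Let $s_1=s_*-4-d/2$. For some fixed $\rho>0$, (\ref{Hs}) holds with $s=s_1$ and $j=1$ for all moderate $\mu\ge r^2\lambda$.
\end{lemma}

\begin{proof}
Suppose that (\ref{Hs}) holds for all moderate $\mu\ge r^{-L'}$, where $L'\ge L$, $0\le s\le s_1$ and $j\ge d+2$. We claim that it then holds with $(s,j,\rho,L')$ replaced by
$$\big(s',\ j-d-1,\ \rho/4,\ 2L'+2\big),\qquad s'=\min(s+1,s_1).$$
By (\ref{apr}) we may start from $(0,m,1,L)$. In view of (\ref{const}), $s_*$ steps then prove the lemma.

Let $\pi$ be a Littlewood-Paley cutoff supported in $\frac12\le|\eta|\le2$, and let $\Lambda\ge\Lambda_1:=r^{-L'-1}$ be moderate. The function $\chi U-\chi W_{r\Lambda}=\chi S_{r\Lambda}U$ is slow. Hence Lemma \ref{L-Para}, Theorem \ref{T-Lin}(a) and Bernstein's inequality give, for $t\in J_{j-d-1}$,
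$$\|\pi_\Lambda(\chi U)(t)\|_{C^2}\lesssim\Lambda^{4+d/2}\big(\Lambda^{5-\ell-s}+\Lambda^{-s_*}\big)\lesssim\Lambda^{-s'} .$$

Now let $\mu\ge\Lambda_1^2$ be moderate, and decompose $\chi U$ dyadically. On functions with frequencies $\lesssim\Lambda$, the operator $1-S_\mu$ has norm $\lesssim\min(1,(\Lambda/\mu)^{2s_*+2})$ in $C^2$. So for any fixed $A$, the pieces with $\Lambda_1\le\Lambda\le r^{-A}$ contribute $O(\mu^{-s'})$ to $\|(1-S_\mu)(\chi U)\|_{C^2}$. Since $\|\chi U(t)\|_{C^\ell}\lesssim r^{-3}$, the lower frequencies contribute $O(r^{-3}\mu^{-s_*-1})$, and the higher ones $O(r^{A(\ell-2)-3})$. Both are $O(\mu^{-s'})$ if $A$ is large. On $B_{\rho/4}$ we have $(1-S_\mu)(\chi U)=W_\mu$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Tube}]
Freeze the second order coefficients of $P$ at $z=0$, and set
$$Q(t,\eta)=\sum_i\kappa_i(t)\Big(q_i^r(\eta)-\sum_{|\alpha|=2}b_{i\alpha}(t,0)\eta^\alpha\Big).$$
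Then $Q(t,e)$ is comparable to $\kappa_{\pm1}$ on the layers $\pm1$, and to $-\kappa_0$ on the layer $0$. Also $\int\kappa_0\,dt$ is comparable to $r^{-1}\lambda^{-2}$.

Consider the lowest Dirichlet eigenvalue of $-\partial_t^2+\Lambda^2Q(t,e)$ on $(t_{-1},t_1)$. It is positive for $\Lambda=r\lambda$, because $\sup|\theta|^2\lesssim\int\theta'^2$ on $H_0^1$. It is negative for $\Lambda=\lambda$, as a fixed test function concentrated near $t_0$ shows. Choose $\Lambda\in[r\lambda,\lambda]$ for which it vanishes. Let $\theta>0$ be the eigenfunction with $\int\theta'^2=1$. Then $\theta\lesssim1$, and the equation for $\theta$ gives
$$1+\Lambda^2\int(\kappa_{-1}+\kappa_1)\theta^2\lesssim\Lambda^2\int\kappa_0\theta^2\lesssim r^{-1}.$$
In particular,
\begin{equation}\label{mass}
\int\kappa_0\theta\,dt\gtrsim\lambda^{-2}.
\end{equation}

Fix a real Schwartz function $\gamma$ with compactly supported Fourier transform and $\gamma\ge1$ on $B_1$. Put
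$$Z(t,z)=\theta(t)\exp(\sqrt{-1}\,\Lambda e\cdot z)\,\gamma(\lambda^{1/2}z).$$
Its frequencies lie within $O(\lambda^{1/2})$ of $\Lambda e$, and
$$\en Z+\lambda^{1/2}\en{\,|z|Z}\lesssim r^{-1/2}\lambda^{-d/4}.$$

By Lemma \ref{L-Boot}, we may apply Lemma \ref{L-Para} with $s=s_1$ and $\mu=r\Lambda$. Since $\ell=d+16$ and $\Lambda\ge r\lambda$, it gives
$$\Lambda^2\mathcal E(h)\lesssim\Lambda^{-s_*-5-d/2}\lesssim\lambda^{-s_*-4-d/2}.$$
The support of $G_e$ has measure $O(\lambda^{-(d+1)/2})$, and $\Lambda|e\cdot z|\le1$ on it. Hence the quantity $\mathcal X$ in Theorem \ref{T-Lin}(b) satisfies
$$\mathcal X\lesssim r^{-2}\lambda^{-s_*-2-(d+1)/4}.$$

Let $\pi$ and $Y$ be given by that theorem, and let $P_0=-\partial_t^2+Q(t,D_z)$. Then $P_0Z=(Q(t,D_z)-Q(t,\Lambda e))Z$, and this symbol is $O(\kappa\Lambda\lambda^{1/2})$ on the frequencies of $Z$. The coefficients of $P-P_0$ of orders two, one and zero are $O(\kappa|z|)$, $O(\kappa)$ and $O(\kappa/r)$, respectively. Writing $\langle PY,Z\rangle=\langle Y,P_0Z\rangle+\langle(P-P_0)Y,Z\rangle$, we obtain
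$$|\langle PY,Z\rangle|\lesssim r^{-2}\lambda^{-1/2-d/4}\en Y .$$
Since $\pi_\Lambda Z=Z$, Theorem \ref{T-Lin}(b) now yields
\begin{equation}\label{up}
|\langle g,Z\rangle|\lesssim r^{-2}\lambda^{-1/2-d/4}\mathcal X\lesssim r^{-4}\lambda^{-1/4}\,\lambda^{-s_*-2-(d+1)/2}.
\end{equation}

On the other hand, on the support of $g$ we have $\cos(\Lambda e\cdot z)\ge\cos1$, $\gamma(\lambda^{1/2}z)\ge1$ and $e^{-\varphi}\ge\frac12$. There $\det D^2V_\mu$ also converges uniformly to $\det H(t_0)\ne0$. Thus $g\operatorname{Re}Z$ does not change sign, and (\ref{mass}) gives
$$|\langle g,Z\rangle|\gtrsim\lambda^{-2}\int G_e\,dz\gtrsim\lambda^{-s_*-2-(d+1)/2}.$$
This contradicts (\ref{up}), because $r^{-4}\lambda^{-1/4}\to0$.
\end{proof}

\section{Nonexistence in a Slab}\label{S-Slab}

Write $x=(y,t)\in\R^d\times\R$. If $u\in C^\ell$ and $D_y^2u$ is invertible, then $t$ and $p=D_yu$ are local coordinates. The partial Legendre transform $v(t,p)=p\cdot y-u$ satisfies $\nabla v=y$ and $v_t=-u_t$, where $\nabla$ and $D^2$ now act on $v$ in $p$. In particular $v\in C^\ell$. Moreover $D^2v=(D_y^2u)^{-1}$, and the Schur complement formula gives $v_{tt}=-\det D_x^2u/\det D_y^2u$. So the equation $\det D_x^2u=K(t)\psi(y,t,D_yu)$ becomes
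\begin{equation}\label{Leg}
v_{tt}+K(t)\,\psi(\nabla v,t,p)\det D^2v=0 .
\end{equation}

Let $I$ be a bounded open interval and $M\ge1$. We call $v$ \emph{$M$-admissible} if it is defined on $I\times B_{1/M}(p_*)$ for some $|p_*|\le M$, and
$$\|v\|_{C^\ell}\le M,\qquad|\det D^2v|\ge1/M .$$
A smooth pair $(K(t),\psi(y,t,p))$ is called \emph{$(N,\varepsilon)$-small} if $K$ and $\psi-1$ vanish for $t$ outside a compact subset of $I$, all their derivatives are bounded, and
$$\|K\|_{C^N}+\|K\psi\|_{C^N}+\|\psi-1\|_{C^0}\le\varepsilon .$$

\begin{thrm}\label{T-Slab}
For all $I$, $M$, $N\ge2$ and $\varepsilon>0$, there is an $(N,\varepsilon)$-small pair for which (\ref{Leg}) has no $M$-admissible solution.
\end{thrm}

Where $K=0$, the function $t\mapsto D^2v(t,p)$ is a pencil. We first force one such pencil to be simple. Fix a finite set $\Sigma$ of unit vectors in $\R^d$ on which no nonzero quadratic form vanishes identically.

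\begin{lemma}\label{L-Simple}
There are an $(N,\varepsilon/2)$-small pair and disjoint open intervals $I_0,\dots,I_J\subset I$, on which $K=0$ and $\psi=1$, with the following property. Let $v$ be a solution of (\ref{Leg}) which is $M$-admissible with $C^4$ in place of $C^\ell$. Then there are $p_1\in B_{1/M}(p_*)$, $j$ and $e\in\Sigma$ such that $H(t)=D^2v(t,p_1)$ is a simple pencil on $I_j$, and $e\cdot\cof H(t)\,e\ne0$ on $I_j$.
\end{lemma}

\begin{proof}
Choose $E_0=0,E_1,\dots,E_J\in\Sym$ such that no nonzero polynomial of degree at most $d^2$ on $\Sym$ vanishes at all of them. This property persists under small perturbations of the $E_j$. Choose smooth $\Z^d$-periodic functions $g_j$ with $D^2g_j(0)=E_j-E_{j-1}$.

We may assume $0\in I$. For small $h>0$, put $I_j=((4j-1)h,(4j+1)h)$, $\tau_j=(4j-2)h$ and $\delta=h^{N+1}$. Define
$$K=\frac{2\delta}{\int a}\sum_{j=1}^Ja\Big(\frac{2(t-\tau_j)}h\Big),\qquad\psi=1+h\sum_{j=1}^Ja\Big(\frac{t-\tau_j}h\Big)g_j\Big(\frac ph\Big).$$
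This pair is $(N,\varepsilon/2)$-small for small $h$, and each bump of $K$ has integral $\delta h$. Choose $p_1\in h\Z^d\cap B_{1/M}(p_*)$. Differentiating (\ref{Leg}) twice in $p$, we find on the $j$-th bump
$$H''(t)=-h^{-1}K(t)\,\beta\,\big(E_j-E_{j-1}+O(h)\big),\qquad\beta=\det H(0).$$
Here and below the errors are uniform in $v$. Thus $H(t)=A_j+tS_j$ on $I_j$, where
$$A_j=A_0+O(\delta h),\qquad S_j=S_0-\delta\beta\,(E_j+O(h)).$$
Congruence by $(A_0^{-1}A_j)^{-1/2}=1+O(\delta h)$ takes $A_j$ to $A_0$. It takes $S_j$ to a matrix $S_j'$ with the same expansion as $S_j$, and it preserves simplicity.

Let $\Delta(S)$ be the discriminant of the characteristic polynomial of $A_0^{-1}S$. It is a polynomial of degree at most $d^2$ on $\Sym$. It is not zero, as one sees by taking $S$ diagonal in an orthonormal eigenbasis of $A_0$. If none of the pencils were simple, $E\mapsto\Delta(S_0-\delta\beta E)$ would vanish at points $E_j+O(h)$ for all $j$. This is impossible for small $h$.

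Finally, some $e\in\Sigma$ has $|e\cdot\cof H(0)\,e|$ bounded below in terms of $M$. This bound persists on $I_j$ for small $h$.
\end{proof}

Theorem \ref{T-Tube} requires parameters $\vartheta_i$, $H_i$ and $e$ which match the solution. We will use many tubes, and let chance provide one which matches. Let $\mathcal H$ be a compact set of invertible symmetric matrices containing the Hessians of all $M$-admissible functions. With $m$ as in (\ref{const}), a \emph{label} is an element $((\vartheta_i,H_i)_{|i|\le m},e)$ of
$$\mathcal L=\big((\R/\Z)^d\times\mathcal H\big)^{2m+1}\times\Sigma .$$
Fix $c\in(0,\frac16)$ so small that, for small $r$, $\mathcal L$ has an $r^{2c}$-net with at most $r^{-1/6}$ elements. Let $\mathcal P=8r\Z^d\cap B_{M+2}$.

\begin{lemma}\label{L-Label}
For small $r$, one can assign a label to each point of $\mathcal P$ so that the following holds. For all $|p_1|\le M+1$, $|y_i|\le dM$, $H_i^*\in\mathcal H$ and $e\in\Sigma$, there is $p_0\in\mathcal P$ with $|p_0-p_1|\le2r^{2/3}$, whose label has last entry $e$ and lies within $2r^{2c}$ of
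\begin{equation}\label{ideal}
\Big(\big(r^{-1}(y_i+H_i^*(p_0-p_1)),\,H_i^*\big)_{|i|\le m},\ e\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly from the net. Fix the data $(p_1,y_i,H_i^*,e)$. There are $\gtrsim r^{-1/3}$ points of $\mathcal P$ within $r^{2/3}$ of $p_1$. Each has its label within $r^{2c}$ of (\ref{ideal}) with probability at least $r^{1/6}$. So the probability that none does is at most $\exp(-r^{-1/7})$. An $r^2$-net in the set of data has moderate cardinality. Hence some assignment works for every element of this net. It then works for all data, since a change of size $r^2$ in the data changes (\ref{ideal}) by $O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Slab}]
Start with the pair of Lemma \ref{L-Simple}. In each $I_j$ choose two disjoint open subintervals, and give them the signs $\sigma=1$ and $\sigma=-1$. In each subinterval fix points $t_{-m}<\dots<t_m$.

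Let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_2$. Let $\Theta:\R^d\to\R^d$ be the $\Z^d$-periodic map equal to $a(r^{-2c}|\zeta|^2)\zeta$ on $[-\frac12,\frac12]^d$. On each subinterval, with the constants (\ref{const}), redefine
$$K(t)=r^2\sum_i\sigma_i\kappa_i(t).$$
For $p=p_0+rz$ with $p_0\in\mathcal P$ and $|z|<3$, use the label of $p_0$ to redefine
$$\psi=1+\chi(z)\sum_ia\Big(\frac{t-t_i}{2r^2}\Big)\Big(\delta_{i0}G_e(z)-2\Gamma\,H_i^{-1}z\cdot\Theta\big(r^{-1}y-\vartheta_i-H_iz\big)\Big).$$
For all other $p$ keep $\psi=1$. On these subintervals,
$$|\psi-1|\lesssim\Gamma r^c,\qquad\|K\|_{C^N}+\|K\psi\|_{C^N}\lesssim\Gamma r^{L-2N}.$$
So the new pair is $(N,\varepsilon)$-small for small $r$.

Suppose that $M$-admissible solutions $v_r$ exist for a sequence $r\to0$. Along a subsequence the centers $p_*$ converge, and $v_r$ converges locally in $C^{\ell-1}$. The limit $v$ solves (\ref{Leg}) for the pair of Lemma \ref{L-Simple}. Take $p_1$, $j$, $e$ and $H(t)=D^2v(t,p_1)$ from that lemma. On one of the two subintervals of $I_j$ we have $\sigma\,e\cdot\cof H(t)\,e<0$. There $q_0(e)<0<q_{\pm1}(e)$.

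On this subinterval apply Lemma \ref{L-Label} with $y_i=\nabla v_r(t_i,p_1)$ and $H_i^*=D^2v_r(t_i,p_1)$. It gives a point $p_0$ whose label satisfies $H_i\to H(t_i)$. Put
$$V(t,z)=r^{-2}v_r(t,p_0+rz),\qquad|z|<2.$$
Then (\ref{V2}) holds. For $|t-t_i|\le r^2$, Taylor's formula at $(t_i,p_1)$ gives
$$\nabla V=r^{-1}\big(y_i+H_i^*(p_0-p_1)\big)+H_i^*z+O(r^{1/3}),\qquad D^2V=H_i^*+O(r^{2/3}).$$
The $z$-derivatives of $V$ of orders $3$ to $\ell$ are $O(r)$. Hence (\ref{V3}) holds for suitable lifts of the $\vartheta_i$ to $\R^d$. In particular the argument of $\Theta$ is $O(r^{2c})$ along the solution, and there $\Theta$ is the identity. So (\ref{Leg}) reduces to (\ref{V1}). This contradicts Theorem \ref{T-Tube}.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Geom}}\label{S-Proof}

It remains to remove the bound $M$ and the assumption that $D_y^2u$ is invertible. Both theorems will follow from the next result, in which $2Q$ denotes the cube concentric with $Q$ with twice its side.

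\begin{thrm}\label{T-Cube}
Let $Q\subset\R^n$ be a closed cube with sides parallel to the axes, and let $N\ge2$ and $\varepsilon>0$. There are a smooth $K(x)$ and a continuous $\psi(x,p)$, with $K$ and $\psi-1$ vanishing for $x\notin2Q$, such that the following holds. The function $f=K\psi$ is smooth with bounded derivatives,
$$\|K\|_{C^N}+\|f\|_{C^N}+\|\psi-1\|_{C^0}\le\varepsilon,$$
and $\det D^2u=f(x,Du)$ has no $C^\ell$ solution in any neighborhood of $Q$.
\end{thrm}

\begin{proof}
On $Q$ let $\psi=1$, and let $K$ be a small nonzero function, nonnegative and supported in the interior of $Q$.

Consider an open face of $Q$. After permuting the coordinates, it is $\Omega\times\{t=\tau\}$. Choose disjoint intervals $I_1,I_2,\dots$ tending to $\tau$, such that $\Omega\times I_j\subset2Q\setminus Q$. Choose $\chi_j\in C_c^\infty(\Omega)$ with values in $[0,1]$, such that $\chi_j=1$ on any given compact subset of $\Omega$ for large $j$. Theorem \ref{T-Slab} gives an $(N+j,\varepsilon_j)$-small pair $(K_j,\psi_j)$ on $I_j$ with no $j$-admissible solution. On $\Omega\times I_j$ set
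$$K=\chi_j(y)K_j(t),\qquad\psi=1+\chi_j(y)\big(\psi_j(y,t,p')-1\big),$$
where $p'$ consists of the $y$-components of $p$. Do this for every face. All the sets $\Omega\times I_j$ are disjoint, and elsewhere outside $Q$ we put $K=0$ and $\psi=1$. On $\Omega\times I_j$ we have $f=\chi_jK_j+\chi_j^2(K_j\psi_j-K_j)$. So the required regularity and bounds hold if $\varepsilon_j\to0$ fast enough.

Suppose that $u$ is a $C^\ell$ solution near $Q$. If $D_y^2u$ were invertible at a point of $\Omega\times\{\tau\}$, its partial Legendre transform near that point would be $j$-admissible on $I_j$ for all large $j$. It would solve (\ref{Leg}) for the pair $(K_j,\psi_j)$, which is impossible. Hence $\det D_y^2u=0$ on this face.

Let $\nu$ be the outer unit normal of $Q$, and let $\mathcal C$ be the cofactor matrix of $D^2u$. We have shown that $\nu\cdot\mathcal C\nu=0$ on every open face. There $\det D^2u=f=0$, so the symmetric matrix $\mathcal C$ has rank at most one. Therefore $\mathcal C\nu=0$. Since $\mathcal C$ is divergence free,
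$$n\int_QK=n\int_Q\det D^2u=\int_{\partial Q}Du\cdot\mathcal C\nu=0 .$$
This contradicts the choice of $K$ on $Q$.
\end{proof}

Let $\rho_j\to0$ be a rapidly decreasing sequence. Let $Q_j$ be the cube with center $(\rho_j,0,\dots,0)$ and side $\rho_j/(4n)$. The cubes $2Q_j$ lie in the disjoint shells $\rho_j/2<|x|<2\rho_j$. Let $K_j$, $\psi_j$ and $f_j$ be given by Theorem \ref{T-Cube} for $Q_j$, with $N=j+1$ and a bound $\varepsilon_j$ which is at our disposal.

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\varepsilon_j=2^{-j}\varepsilon$, and set
$$K=\sum_jK_j,\qquad\psi=1+\sum_j(\psi_j-1).$$
Then $\psi$ is continuous and $|\psi-1|\le\varepsilon$. The functions $K$ and $K\psi=\sum f_j$ are smooth and vanish to infinite order at $x=0$. Every neighborhood of the origin contains some $2Q_j$, and $K\psi=f_j$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Geom}]
For each $j$, let $k\in\{1,\dots,n+1\}$ be congruent to $j$ modulo $n+1$. Write $X=(x,X_k)$ and $\nu=(\nu',\nu_k)$. A graph $X_k=u(x)$ with unit normal $\nu$ has $Du=-\nu'/\nu_k$, and its Gauss-Kronecker curvature is $\nu_k^{n+2}\det D^2u$. Put $C=2\sqrt{n+1}$ and
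$$\mathcal K_j(X,\nu)=\big(1-a(C\nu_k)\big)\,a\Big(\frac{X_k}{4C\rho_j}\Big)\,\nu_k^{n+2}f_j\Big(x,-\frac{\nu'}{\nu_k}\Big).$$
This function is smooth and supported in the shell $\rho_j/2\le|X|\le6C\rho_j$. We may assume that these shells are disjoint. If $\varepsilon_j\to0$ fast enough, $\mathcal K=\sum\mathcal K_j$ is smooth.

Given a $C^\ell$ hypersurface through the origin, choose $k$ with $|\nu_k(0)|\ge2/C$. Near the origin it is a graph $X_k=u(x)$ on which $|\nu_k|\ge1/C$, and so $|u(x)|\le C|x|$. Suppose that its curvature is $\mathcal K$. For large $j\equiv k$, both cutoff factors in $\mathcal K_j$ equal $1$ on the graph over $2Q_j$, and the other terms of $\mathcal K$ vanish there. Hence $\det D^2u=f_j(x,Du)$ on $2Q_j$, contrary to Theorem \ref{T-Cube}.
\end{proof}

\end{document}
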